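\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Si}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sR}{\mathsf R}
\newcommand{\sn}{\mathsf n}
\newcommand{\sa}{\mathsf a}
\newcommand{\sk}{\mathsf k}
\newcommand{\Lv}{\mathsf l}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\rk}{\operatorname{rk}}
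\newcommand{\oGam}{\overline\Gamma_\Theta}
\newcommand{\bs}{\backslash}
\newcommand{\tp}{{}^{\mathrm t}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\smatr}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\title{Complete tail expansions and large deviations\\ for Siegel theta sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The modulus of a smooth Siegel theta sum with a random quadratic form in $n$ variables has a limit law, whose tail was found to leading order by Griffin, Marklof and Osman. We show that this tail is a linear combination of the $n$ powers $R^{-2n-2},R^{-2n-4},\ldots,R^{-4n}$, up to an error that decays faster than every power of $R$. The coefficients come from regularised moments of theta functions in fewer variables, and for a generic cut-off none of them is zero. We also prove the limit law with vanishing relative error in the optimal range of large deviations, find the asymptotics of all critical and supercritical moments, and give the complete tail expansion for diagonal forms. The main tool is the Harder--Narasimhan filtration of a symplectic lattice.
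\end{abstract}

\tableofcontents

\section{Introduction}

Let $f\in\Si(\R^n)$ be a Schwartz function, let $M\ge1$, and let $X\in\Sym_n(\R)$ be a real symmetric matrix. This paper concerns the large values of the Siegel theta sum
\begin{equation}
S_f(M,X)=\sum_{\vv m\in\Z^n}f(M^{-1}\vv m)\,e\bigl(\tfrac12\vv mX\tp\vv m\bigr),
\end{equation}
where $e(x)=\ee^{2\pi\ii x}$ and vectors are rows. The sum depends only on the even part $P_+f$ of $f$. It is a function on the torus $\T_\Theta$, the quotient of $\Sym_n(\R)$ by the integral matrices with even diagonal, which carries the probability measure $\mathrm dm_\Theta=2^{-n}\mathrm dX$. For a probability measure $\lambda\ll m_\Theta$ put
\begin{align*}
\Psi_{f,M}(R)&=\lambda\{X:M^{-n/2}|S_f(M,X)|>R\},\\
\mathcal M_\beta(M)&=\int_{\T_\Theta}\bigl(M^{-n/2}|S_f(M,X)|\bigr)^\beta\dd\lambda(X).
\end{align*}

For $n=1$, limit laws and moment asymptotics go back to Jurkat and Van Horne \cite{JvH1,JvH2,JvH3} and Marklof \cite{M99}; tail estimates with power savings are given in \cite{CM,CGO}. For $n\ge2$, G\"otze and Gordin \cite{GG} obtained a limit law for Gaussian $f$, and Marklof and Welsh \cite{MW} proved almost sure upper bounds. Our starting point is the recent theorem of Griffin, Marklof and Osman \cite[Theorem 1.1]{GMO}. It states that $\Psi_{f,M}$ converges to a function $\Psi_f$, independent of $\lambda$, at the continuity points of $\Psi_f$, and that
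\begin{equation}\label{eq:GMO}
\Psi_f(R)=C_{n,f}R^{-2(n+1)}+O_{n,f,\varepsilon}\bigl(R^{-2(n+2)+\varepsilon}\bigr),
\end{equation}
where $C_{n,f}>0$ exactly when $P_+f\ne0$. It also states that $\mathcal M_\beta(M)$ converges for $0<\beta<2(n+1)$ if $\lambda$ has a bounded density. Our first theorem completes each of these three statements.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $f\in\Si(\R^n)$ with $P_+f\ne0$. Let $\lambda$ be a probability measure with a continuous density $\rho$ with respect to $m_\Theta$.
\begin{enumerate}
\item[\rm(i)] \emph{Limit law.} The function $\Psi_f$ is continuous and positive, and whenever $0<\varepsilon_M\to0$,
\begin{equation}\label{eq:uniform}
\lim_{M\to\infty}\ \sup_{0\le R\le\varepsilon_MM^{n/2}}\left|\frac{\Psi_{f,M}(R)}{\Psi_f(R)}-1\right|=0.
\end{equation}
\item[\rm(ii)] \emph{Tail expansion.} For every $N>0$ and $R\ge1$,
\begin{equation}\label{eq:expansion}
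\Psi_f(R)=\sum_{k=0}^{n-1}C^{(k)}_{n,f}\,R^{-2(n+k+1)}+O_{n,f,N}(R^{-N}).
\end{equation}
Here $C^{(0)}_{n,f}=C_{n,f}$, and $C^{(k)}_{n,f}$ is given by \eqref{eq:coeff}. For $f$ in an open dense subset of $\Si(\R^n)$, all $n$ coefficients are nonzero.
\item[\rm(iii)] \emph{Moments.} As $M\to\infty$,
\begin{equation}
\mathcal M_\beta(M)\sim\begin{cases}
n(n+1)\,C_{n,f}\log M,&\beta=2(n+1),\\
D_\beta\,M^{n(\beta/2-n-1)},&\beta>2(n+1),
\end{cases}
\end{equation}
where $D_\beta\in(0,\infty)$ is given by \eqref{eq:D}.
\end{enumerate}
\end{theorem}

In particular, the $\varepsilon$ in \eqref{eq:GMO} can be removed, and the exponent $2(n+2)$ cannot be increased.

If $X$ is a random diagonal matrix, there is a different limit $\Psi^\Diag_f$. By \cite[Theorem 1.2]{GMO}, which extends a result of Marklof \cite{M98} for $n=2$, it equals $C^\Diag_{n,f}R^{-4}(\log R)^{n-1}$ up to an error $O(R^{-4}(\log R)^{n-2}\log\log R)$. This expansion terminates as well.

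\begin{theorem}\label{thm:diag}
Let $n\ge2$ and $f\in\Si(\R^n)$. There is a polynomial $\Pi_{n,f}(t)=C^\Diag_{n,f}t^{n-1}+\cdots$ of degree at most $n-1$ such that, for every $N>0$ and $R\ge1$,
\begin{equation}
\Psi^\Diag_f(R)=R^{-4}\,\Pi_{n,f}(\log R)+O_{n,f,N}(R^{-N}).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:gauss}
For $f(\vv x)=\ee^{-\pi\|\vv x\|^2}$ the error in \eqref{eq:expansion} is $O(\exp(-cR^{4/n}))$ for some $c>0$. When $n=2$ we obtain
\begin{equation}\label{eq:gauss}
\Psi_f(R)=\frac{12}{\pi^2}R^{-6}-\frac{108\log2}{\pi^4}R^{-8}+O(\ee^{-cR^2}).
\end{equation}
\end{remark}

\begin{remark}\label{rem:range}
The range in \eqref{eq:uniform} is optimal. For each $\tau>0$ there is a smooth $\rho$ for which the quotient at $R=\tau M^{n/2}$ tends to zero. Theorem \ref{thm:LD} gives the limiting profile on this scale.
\end{remark}

\begin{remark}
By \cite[Theorem 1.3]{GMO}, the two expansions also describe the sums $S_f(M,tX)$ with random $t$, for the two classes of matrices $X$ specified there. We do not treat sharp cut-offs, and we give no rate of convergence in \eqref{eq:uniform}.
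\end{remark}

The proof of \eqref{eq:GMO} in \cite{GMO} evaluates the part of the cusp attached to Lagrangian sublattices and bounds the rest. We instead partition the whole space according to one step of the Harder--Narasimhan filtration, in the form due to Stuhler \cite{St} and Grayson \cite{Gr}. Every part can then be integrated exactly, up to a rapidly decaying error. Volumes of truncated spaces of lattices have been studied in \cite{KW,SW}. Regularising an integral by truncation is classical; see \cite{Za}, and \cite{We} for its relation to this filtration.

Section \ref{sec:theta} collects known facts about theta functions, and Section \ref{sec:cusp} constructs the partition. Parts (i) and (iii) of Theorem \ref{thm:main} are proved in Section \ref{sec:limit}. Part (ii) is proved in Section \ref{sec:tail}, which is independent of Section \ref{sec:limit}. Section \ref{sec:diag} treats diagonal forms.

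\section{Automorphic theta functions}\label{sec:theta}

Let $G_n=\mathrm{Sp}(n,\R)$ be the group of real matrices $g$ with $gJ\tp g=J$, where $J=\smatr0{-I}I0$. Let $\Gamma_n=\mathrm{Sp}(n,\Z)$, and let $\mu_n$ be the invariant probability measure on $\Gamma_n\bs G_n$. Write
\[
\sn(X)=\smatr IX0I,\qquad \sa(A)=\smatr A00{\tp A^{-1}},\qquad
\sk(Q)=\smatr{\operatorname{Re}Q}{-\operatorname{Im}Q}{\operatorname{Im}Q}{\operatorname{Re}Q},
\]
where $Q\in\mathrm U(n)$. The Haar probability measure on $\mathrm U(n)$ is $\omega_n$. The matrices $\sn(X)$ and $J$ generate $G_n$. In the projective Shale--Weil representation $\sR$, the element $J$ acts as the Fourier transform, and
\begin{equation}\label{eq:weil}
[\sR(\sn(X)\sa(A))f](\vv w)=|\det A|^{1/2}e\bigl(\tfrac12\vv wX\tp\vv w\bigr)f(\vv wA).
\end{equation}
Identities involving $\sR$ hold up to unimodular factors independent of $f$, which play no role below. Put $f_Q=\sR(\sk(Q))f$ and, for $\vv x,\vv y\in\R^n$,
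\[
\Theta_f((\vv x,\vv y),g)=\sum_{\vv m\in\Z^n}[\sR(g)f](\vv m+\vv x)\,e(\vv m\tp\vv y),\qquad \Theta_f(g)=\Theta_f(\vv0,g).
\]
Then $M^{-n/2}|S_f(M,X)|=|\Theta_f(g_{X,M})|$, where $g_{X,M}=\sn(X)\sa(M^{-1}I)$.

For $\gamma=\smatr ABCD\in\Gamma_n$, define $\vv c_\gamma=(\vv a,\vv b)\in\{0,1\}^{2n}$ by $a_i\equiv(C\tp D)_{ii}$ and $b_i\equiv(A\tp B)_{ii}$ modulo $2$. The theta group is $\oGam=\{\gamma:\vv c_\gamma=\vv0\}$. Let $\mu_\Theta$ be the invariant probability measure on $\cX_n=\oGam\bs G_n$. Let $\cE_n$ be the set of $(\vv a,\vv b)\in\{0,1\}^{2n}$ with $\vv a\tp\vv b$ even, so that $|\cE_n|=2^{n-1}(2^n+1)$. Finally, let $\cW_m$ be the set of primitive isotropic sublattices of $\Z^{2n}$ of rank $m$, and let $d(\Lambda)$ denote the covolume of a Euclidean lattice $\Lambda$ in its span.

The following facts are taken from \cite[Theorem 4.1, Lemma 4.2, Corollary 4.5]{MW} and \cite[Sections 2, 3 and 6]{GMO}.

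\begin{prop}\label{prop:known}
Let $n\ge1$ and $f,f_1,f_2\in\Si(\R^n)$.
\begin{enumerate}
\item[\rm(i)] We have $|\Theta_f(g)|=|\Theta_f(\vv c_\gamma/2,\gamma g)|$, and $\gamma\mapsto\vv c_\gamma$ identifies $\Gamma_n/\oGam$ with $\cE_n$. The product $\Theta_{f_1}\overline{\Theta_{f_2}}$ is a smooth function on $\cX_n$.
\item[\rm(ii)] The family $\{f_Q\}$ is bounded in $\Si(\R^n)$, and $|\Theta_f(\vv p,g)|\ll_{n,f}\max_{W\in\cW_n}d(Wg)^{-1/2}$ uniformly in $\vv p\in\R^{2n}$ and $g\in G_n$.
\item[\rm(iii)] For $\lambda\ll m_\Theta$, the image of $\lambda$ in $\cX_n$ under $X\mapsto g_{X,M}$ converges weakly to $\mu_\Theta$.
\item[\rm(iv)] We have $\Psi_f(R)=\mu_\Theta\{|\Theta_f|>R\}$ and $\int|\Theta_f|^2\dd\mu_\Theta=2\|P_+f\|_2^2$.
\end{enumerate}
\end{prop}

By the Banach--Steinhaus theorem, (ii) is uniform for $f$ in bounded subsets of $\Si(\R^n)$. Consequently so are the estimates of Sections \ref{sec:cusp} and \ref{sec:tail}. By (i), for $F\ge0$ and a $\Gamma_n$-invariant function $\chi\ge0$,
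\begin{equation}\label{eq:average}
\int_{\cX_n}F(|\Theta_f|)\chi\dd\mu_\Theta=\frac1{|\cE_n|}\int_{\Gamma_n\bs G_n}\sum_{\vv c\in\cE_n}F(|\Theta_f(\vv c/2,g)|)\chi(g)\dd\mu_n(g).
\end{equation}
For $n=0$ we agree that $\cX_0$ and $\cE_0$ are points, $\Si(\R^0)=\C$ and $\Theta_f=f$. Throughout, $N$ denotes an arbitrarily large exponent, on which implied constants may depend, and
\[
m=n-k,\qquad r_k=n+k+1,\qquad p_k=2r_k.
\]

\section{Decomposition of the cusp}\label{sec:cusp}

For a Euclidean lattice $\Lambda$ with dual $\Lambda^*$, define
\[
\sigma(\Lambda)=\min_{0\ne\Lambda'\subset\Lambda}d(\Lambda')^{1/\rk\Lambda'},\qquad\sigma(0)=\infty,\qquad d(0)=1.
\]
Every nonzero vector of $\Lambda$ has length at least $\sigma(\Lambda)$. For primitive $W\subset\Lambda$, the quotient $\Lambda/W$ is viewed as a lattice by orthogonal projection. Intersecting a sublattice with $W$ and projecting it to $\Lambda/W$ shows that
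\begin{equation}\label{eq:ext}
\sigma(\Lambda)\ge\min\{\sigma(W),\sigma(\Lambda/W)\}.
\end{equation}
If $W\vee W'$ denotes the primitive hull of $W+W'$, then \cite{St,Gr}
\begin{equation}\label{eq:submod}
d(W\cap W')\,d(W\vee W')\le d(W)\,d(W').
\end{equation}
The next lemma is standard; we include its short proof.

\begin{lemma}\label{lem:HN}
Let $T\ge1$. There is a unique primitive $W=W_T(\Lambda)\subset\Lambda$ with $\sigma(W^*)>T$ and $\sigma(\Lambda/W)\ge1/T$. If $\Lambda=\Z^{2n}g$ with $g\in G_n$, then $W_T(\Lambda)$ is isotropic, and it is the only primitive isotropic $W$ with
\begin{equation}\label{eq:piece}
\sigma(W^*)>T,\qquad\sigma(W^\perp/W)\ge1/T.
\end{equation}
Here $W^\perp$ is the symplectic complement of $W$ in $\Lambda$.
\end{lemma}

\begin{proof}
For primitive $W$ put $\phi(W)=T^{\rk W}d(W)$. The first condition says that $\phi(W')>\phi(W)$ for all $W'\subsetneq W$. The second says that $\phi(W')\ge\phi(W)$ for all $W'\supset W$. A minimiser of $\phi$ of least rank satisfies both. Conversely, if $W$ satisfies both, then \eqref{eq:submod} gives $\phi(W')\ge\phi(W\cap W')\ge\phi(W)$ for every $W'$, and the last inequality is strict unless $W\subset W'$. So $W$ is a minimiser contained in every minimiser, and it is unique.

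In the symplectic case $\Lambda/W^\perp$ is isometric to $W^*$, so $d(W^\perp)=d(W)$ for every primitive $W$. Since $(W\cap W^\perp)^\perp=W\vee W^\perp$, \eqref{eq:submod} yields $d(W\cap W^\perp)\le d(W)$, and hence $\phi(W\cap W^\perp)\le\phi(W)$. For $W=W_T(\Lambda)$ this forces $W\subset W^\perp$. If $W$ is isotropic and $\sigma(W^*)>T$, then \eqref{eq:ext} shows that $\sigma(\Lambda/W)\ge1/T$ is equivalent to $\sigma(W^\perp/W)\ge1/T$.
\end{proof}

Let $V_m(x)$ be the probability that $\sigma(\Lambda)^m>x$ for a Haar-random unimodular lattice $\Lambda$ of rank $m\ge1$. It vanishes for $x\ge1$. A random lattice of covolume $y$ satisfies $\sigma>T$ with probability $V_m(T^m/y)$.

\begin{lemma}\label{lem:poly}
For $0<x<1$ we have $V_m(x)=\sum_{j=0}^{m-1}b_{m,j}x^j$ with constants $b_{m,j}$, and $b_{m,0}=1$.
\end{lemma}

\begin{proof}
Clearly $V_1=1$ on $(0,1)$. For $0<j<m$ we use the mean value formula for primitive sublattices $W\subset\Lambda$ of rank $j$; see \cite{Th,SW}. Under the expected counting measure, $t=d(W)$ has density $c_{m,j}t^{m-1}$, and the shapes of $W$ and $\Lambda/W$ are Haar distributed, independently of each other and of $t$. In particular, $\sigma$ has no atoms in $(0,1)$.

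Put $T=x^{-1/m}>1$. The rank of $W_T(\Lambda)$ is never $m$, and it is $0$ with probability $V_m(x)$. Both $W^*$ and $\Lambda/W$ have covolume $1/t$. By uniqueness in Lemma \ref{lem:HN}, the rank is therefore $j$ with probability
\[
c_{m,j}\int_0^{T^{-j}}V_j(T^jt)V_{m-j}(T^{j-m}t)\,t^{m-1}\dd t=c_{m,j}\,x^j\int_0^1V_j(u)V_{m-j}(xu)\,u^{m-1}\dd u.
\]
By induction this is a polynomial in $x$ of degree at most $m-1$ without constant term. The probabilities add up to $1$.
\end{proof}

Now let $1\le m\le n$, and split vectors as $(\vv x_1,\vv x_2,\vv y_1,\vv y_2)\in\R^m\times\R^k\times\R^m\times\R^k$. Let $W_m=\{(\vv0,\vv0,\vv y_1,\vv0):\vv y_1\in\Z^m\}$, and let $P_m<G_n$ be the stabiliser of its span. The map $\gamma\mapsto W_m\gamma$ identifies $(\Gamma_n\cap P_m)\bs\Gamma_n$ with $\cW_m$. Every $g\in G_n$ can be written as
\begin{equation}\label{eq:coords}
g=u\,\Lv(A,g')\,\sk(Q),\qquad u=\sn\smatr{X_{11}}{X_{12}}{\tp X_{12}}0\,\sa\smatr IB0I,\qquad y=|\det A|.
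\end{equation}
Here $\Lv(A,g')$ acts by $\sa(A)\in G_m$ on $(\vv x_1,\vv y_1)$ and by $g'\in G_k$ on $(\vv x_2,\vv y_2)$. For $W=W_mg\subset\Z^{2n}g$ there are isometries $W^*\simeq\Z^mA$ and $W^\perp/W\simeq\Z^{2k}g'$. Thus $d(W)=1/y$, and \eqref{eq:piece} becomes
\begin{equation}\label{eq:piece2}
\sigma(\Z^mA)>T,\qquad\sigma(\Z^{2k}g')\ge1/T.
\end{equation}
With $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$, put
\[
\mathcal P_m=\prod_{j=2}^m\xi(j),\qquad\mathcal V_k=\prod_{j=1}^k\xi(2j).
\]

\begin{lemma}\label{lem:unfold}
If $F\ge0$ is measurable and left invariant under $\Gamma_n\cap P_m$, then
\begin{multline*}
\int_{\Gamma_n\bs G_n}\sum_{\gamma\in(\Gamma_n\cap P_m)\bs\Gamma_n}F(\gamma g)\dd\mu_n(g)\\
=\frac{\mathcal P_m\mathcal V_k}{\mathcal V_n}\int F\bigl(u\,\Lv(y^{1/m}A_0,g')\sk(Q)\bigr)\dd u\dd A_0\,\frac{\mathrm dy}{y^{r_k+1}}\dd\mu_k(g')\dd\omega_n(Q).
\end{multline*}
Here $y>0$, and $\mathrm du$, $\mathrm dA_0$ are the invariant probability measures on the unipotent radical modulo its integer points and on $\mathrm{SL}(m,\Z)\bs\mathrm{SL}(m,\R)$.
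\end{lemma}

\begin{proof}
Up to the constant this is the decomposition of Haar measure along $P_m$, whose modular character is $y^{(m+1)+2k}=y^{r_k}$. To find the constant, take $F$ to be a function of $y$ and work on the Siegel half-space. The volume element $(\det Y)^{-n-1}\mathrm dX\dd Y$ gives its quotient by $\Gamma_n$ the volume $2\mathcal V_n$ \cite{Si}. In the coordinates \eqref{eq:coords}, with $Y_1=A\tp A$, this element is the product of $(\det Y_1)^{-n-1}\mathrm dY_1\dd u$ and the volume element in genus $k$.

By Minkowski's formula, the $\mathrm{GL}(m,\Z)$-reduced $Y_1$ with $\det Y_1<1$ have Lebesgue measure $2\mathcal P_m/(m+1)$; see the proof of \cite[Lemma 6.6]{GMO}. So $Y_1$ contributes $2\mathcal P_m\,y^{-r_k-1}\mathrm dy$. The other variables contribute $\mathcal V_k$. Indeed, for $k\ge1$ the base has volume $2\mathcal V_k$ and the $u$-fibre has volume $\frac12$, because $\Lv(-I,I)$ acts nontrivially on it. For $k=0$ the fibre has volume $1$.
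\end{proof}

Write $f_{Q,k}=f_Q(\vv0,\cdot)\in\Si(\R^k)$, where the first $m$ variables are set to zero.

\begin{lemma}\label{lem:approx}
Let $T\ge1$, and let $g$ satisfy \eqref{eq:coords} and \eqref{eq:piece2}. For $\vv c=(\vv a_1,\vv a_2,\vv b_1,\vv b_2)\in\cE_n$, put $\alpha=|\Theta_{f_{Q,k}}(\frac12(\vv a_2,\vv b_2),g')|$ if $\vv a_1=\vv0$, and $\alpha=0$ otherwise. Then
\[
\alpha\ll T^{k/2},\qquad|\Theta_f(\vv c/2,g)|=y^{1/2}\bigl(\alpha+O(T^{-N})\bigr).
\]
\end{lemma}

\begin{proof}
The operator $\sR(\Lv(A,g'))$ is the tensor product of $\sR(\sa(A))$ and $\sR(g')$. By \eqref{eq:weil},
\[
\Theta_f(\vv c/2,g)=y^{1/2}\sum_{\vv w\in\Z^m+\vv a_1/2}\epsilon(\vv w)\,\Theta_{f_Q(\vv wA,\cdot)}\bigl((\tfrac12\vv a_2+\vv wB,\tfrac12\vv b_2+\vv wX_{12}),g'\bigr)
\]
with $|\epsilon(\vv w)|=1$. The term $\vv w=\vv0$ occurs only if $\vv a_1=\vv0$, and then has modulus $\alpha$. The functions $(1+\|\vv x\|)^Nf_Q(\vv x,\cdot)$ form a bounded family in $\Si(\R^k)$. Every rank $k$ sublattice of $\Z^{2k}g'$ has covolume at least $T^{-k}$. So Proposition \ref{prop:known}(ii) bounds each term by $O(T^{k/2}(1+\|\vv wA\|)^{-N})$. The points $\vv wA$ lie in the lattice $\frac12\Z^mA$, which is $T/2$-separated. Hence for $N>m$ the terms with $\vv w\ne\vv0$ add up to $O(T^{k/2-N})$.
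\end{proof}

In the remaining case $W_T=0$, the point $g$ lies in the compact set
\[
\cX_n(T)=\{g\in\cX_n:\sigma(\Z^{2n}g)\ge1/T\},
\]
on which $|\Theta_f|\ll T^{n/2}$.

\section{Limit theorems and moments}\label{sec:limit}

In this section $n$, $f$ and $\lambda$ are as in Theorem \ref{thm:main}. Every $W\in\cW_n$ is spanned by the rows of the lower half $(C,D)$ of some $\gamma\in\Gamma_n$. We call $W$ \emph{even} if $C\tp D$ has even diagonal, that is, if $\vv x\tp\vv y$ is even for all $(\vv x,\vv y)\in W$. This property is invariant under $\oGam$. The lattices $W$ with $\det C\ne0$ correspond bijectively to the rational symmetric matrices $X_0=-C^{-1}D$, and we put $q(X_0)=|\det C|$. Let $\cQ\subset\T_\Theta$ be the set of classes of those $X_0$ that come from even $W$. Define
\begin{gather*}
E_f(U)=\int_{\R^n}f(\vv w)\,e\bigl(\tfrac12\vv wU\tp\vv w\bigr)\dd\vv w,\\
\Phi(\tau)=2^{-n}\sum_{X_0\in\cQ}\rho(X_0)\operatorname{Leb}\{U\in\Sym_n(\R):|E_f(U)|>\tau q(X_0)^{1/2}\}.
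\end{gather*}

\begin{theorem}\label{thm:LD}
Uniformly in $M\ge1$ and $R>0$ we have $\Psi_{f,M}(R)\ll R^{-p_0}$. Moreover:
\begin{enumerate}
\item[\rm(i)] $R^{p_0}\Psi_{f,M}(R)\to C_{n,f}$ as $R\to\infty$ and $M^{n/2}/R\to\infty$;
\item[\rm(ii)] $M^{n(n+1)}\Psi_{f,M}(\tau M^{n/2})\to\Phi(\tau)$ as $M\to\infty$, at every continuity point $\tau>0$ of $\Phi$.
\end{enumerate}
\end{theorem}

Write $\E F=\int F(g_{X,M})\dd\lambda(X)$ and $y_W(g)=1/d(Wg)$. We use Margulis' thickening, as in \cite[Theorem 3.2]{GMO}. Let
\[
\mathcal B_M=\{\sa(A)\,\tp\sn(S):\|A-I\|<\tfrac12,\ \|S\|<M^{-2}\}\subset\mathcal B_1.
\]
Suppose that $F,F^+\ge0$ are functions on $\cX_n$ with $F(g)\le F^+(gh)$ for all $g$ and all $h\in\mathcal B_M$. Then
\begin{equation}\label{eq:thick}
\E F\ll\int F^+\dd\mu_\Theta.
\end{equation}
Indeed, $F(g_{X,M})\le F^+(\sn(X)h\,\sa(M^{-1}I))$ for all $h\in\mathcal B_1$. The image of $\mathrm d\lambda(X)\dd h$ under $(X,h)\mapsto\sn(X)h$ has bounded density with respect to $\mu_\Theta$, and $\mu_\Theta$ is right invariant.

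\begin{lemma}\label{lem:counts}
There are numbers $\delta_M\to0$ such that, for $M,T\ge1$ and $Y>0$,
\begin{align}
\E\#\{W\in\cW_m:y_W>Y\}&\ll Y^{-r_k},\label{eq:c1}\\
\E\#\{W\in\cW_n:y_W>Y,\ \sigma((Wg)^*)\le T\}&\ll T^nY^{-n-2},\label{eq:c2}\\
\E\#\{W\in\cW_n:y_W>Y,\ \det C=0\}&\le\delta_MY^{-n-1}.\label{eq:c3}
\end{align}
\end{lemma}

\begin{proof}
Right multiplication by $h\in\mathcal B_1$ changes $y_W(g)$ and $\sigma((Wg)^*)$ by bounded factors. So \eqref{eq:thick} and Lemma \ref{lem:unfold} give \eqref{eq:c1}. They also give \eqref{eq:c2}, since $1-V_n(x)\ll x$ by Lemma \ref{lem:poly}.

Let $\Sigma$ be the compact set of real Lagrangians that meet the span of $W_n$ nontrivially. It is invariant under $P_n$, so $\det C=0$ means that the span of $Wg_{X,M}$ lies in $\Sigma$. Thickening replaces $\Sigma$ by $\Sigma_M=\Sigma\cdot\{\tp\sn(S):\|S\|\le M^{-2}\}$. By Lemma \ref{lem:unfold}, \eqref{eq:c3} holds with $\delta_M$ a constant times the measure of the set of $Q$ for which $W_n\sk(Q)$ spans an element of $\Sigma_M$. These sets decrease to the null set $\{\det\operatorname{Im}Q=0\}$.
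\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LD}]
For $W=W_n\gamma$ put $\theta_W(g)=|[\sR(\gamma g)f](\vv0)|$. In the coordinates \eqref{eq:coords} of $\gamma g$ this equals $y^{1/2}|f_Q(\vv0)|$, so $\theta_W\ll y_W^{1/2}$. Define
\[
F_R(g)=\#\{W\in\cW_n\text{ even}:\theta_W(g)>R\},\qquad\cN_M(R)=\E F_R.
\]
By \eqref{eq:c1}, $\cN_M(R)\ll R^{-p_0}$.

We first show that, for large $R$ and uniformly in $M$,
\begin{equation}\label{eq:sandwich}
\cN_M(R+1)-O(R^{-p_0-1})\le\Psi_{f,M}(R)\le\cN_M(R-1)+O(R^{-p_0-1}).
\end{equation}
Take $T=R^{1/(n(n+2))}$. Let $F'_{R\pm1}$ be the part of $F_{R\pm1}$ that counts $W$ with $\sigma((Wg)^*)>T$. Such a $Wg$ equals $W_T(\Z^{2n}g)$, so $F'_{R\pm1}\le1$. By \eqref{eq:c2}, $\E(F_{R\pm1}-F'_{R\pm1})\ll R^{-p_0-1}$.

Fix a small $c>0$. Call $g$ exceptional if $y_W>cR^2T^{-n}$ for some $W\in\cW_m$ with $0<m<n$, or if $y_W>R^4$ for some $W\in\cW_n$. By \eqref{eq:c1} this has probability $O(R^{-p_0-1})$. Let $g$ be non-exceptional, write $W_T(\Z^{2n}g)=Wg$, and apply Proposition \ref{prop:known}(i) and Lemma \ref{lem:approx}. If $\rk W<n$, then $|\Theta_f(g)|\le R$. If $\rk W=n$, then up to an error $O(R^2T^{-N})\le1$ the value $|\Theta_f(g)|$ is $\theta_W(g)$ when $W$ is even and $0$ otherwise. Hence $F'_{R+1}\le\ind\{|\Theta_f|>R\}\le F'_{R-1}$ at $g$. This proves \eqref{eq:sandwich}, and with it the uniform upper bound.

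Next let $\det C\ne0$ and put $U=M^2(X-X_0)$. We have $(C,D)g_{X,M}=M^{-1}C(I,U)$ and $\gamma=\smatr{\tp C^{-1}}A0CJ\,\sn(-X_0)$. Therefore, at $g_{X,M}$,
\begin{equation}\label{eq:bigcell}
y_W=\frac{M^n}{q(X_0)}\det(I+U^2)^{-1/2},\qquad\theta_W=\frac{M^{n/2}}{q(X_0)^{1/2}}|E_f(U)|.
\end{equation}
In particular $|E_f(U)|\ll\det(I+U^2)^{-1/4}$. The Jacobian $\prod_{i<j}|u_i-u_j|$ of the eigenvalues of $U$ is at most $\det(I+U^2)^{(n-1)/2}$, so $E_f\in L^{p_0}$. Applying \eqref{eq:c1} with $\lambda=m_\Theta$, $M^n=x$ and $Y=2^{-n/2}$, and keeping only $\|U\|\le1$, gives
\begin{equation}\label{eq:farey}
\#\{X_0\in\cQ:q(X_0)<x\}\ll x^{n+1}\qquad(x>0).
\end{equation}
By \eqref{eq:c3} and \eqref{eq:bigcell}, $\cN_M(R)=\cN^0_M(R)+O(\delta_MR^{-p_0})$, where
\[
\cN_M^0(R)=\frac{2^{-n}}{M^{n(n+1)}}\int\sum_{X_0\in\cQ}\rho(X_0+M^{-2}U)\,\ind\{q(X_0)<M^nR^{-2}|E_f(U)|^2\}\dd U.
\]
For $R=\tau M^{n/2}$, finitely many $X_0$ and a bounded set of $U$ contribute. So $M^{n(n+1)}\cN_M(\tau M^{n/2})\to\Phi(\tau)$ for every $\tau>0$. Monotonicity and \eqref{eq:sandwich} give (ii).

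For (i), put $M'=MR^{-2/n}$, so that $M\ge M'\to\infty$. If $\varpi$ is the modulus of continuity of $\rho$, then \eqref{eq:farey} and dominated convergence give
\[
\bigl|R^{p_0}\cN^0_M(R)-\cN^0_{M'}(1)\bigr|\ll\int\varpi(M'^{-2}\|U\|)\,|E_f(U)|^{p_0}\dd U\longrightarrow0.
\]
The function $F_1$ is a locally finite sum, and is continuous outside the null set $\bigcup_W\{\theta_W=1\}$. For small $c>0$ the function $F^+=\#\{W\in\cW_n:y_W>c\}$ is integrable and satisfies $F_1(g)\le F^+(gh)$ for $h\in\mathcal B_1$. By \eqref{eq:thick},
\[
\E\bigl(F_1\ind\{F_1>L\}\bigr)\ll\int F^+\ind\{F^+>L\}\dd\mu_\Theta,
\]
which tends to zero as $L\to\infty$. Proposition \ref{prop:known}(iii) now gives $\cN_{M'}(1)\to\int F_1\dd\mu_\Theta$. By \eqref{eq:sandwich}, $R^{p_0}\Psi_{f,M}(R)$ has the same limit. Letting $M\to\infty$ first and using \eqref{eq:GMO} identifies this limit as $C_{n,f}$.
\end{proof}

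To cover bounded $R$ we must exclude atoms.

\begin{lemma}\label{lem:ac}
The law of $|\Theta_f|$ under $\mu_\Theta$ is absolutely continuous.
\end{lemma}

\begin{proof}
Let $\mathcal Z\subset G_n$ be the zero set of $\Theta_f$, and let $X$ be positive definite. The function
\[
t\mapsto\sum_{\vv m}[\sR(g)f](\vv m)\,e\bigl(\tfrac t2\vv mX\tp\vv m\bigr)
\]
is bounded and holomorphic in the upper half-plane, and continuous up to the boundary. Its real zeros therefore form a null set or all of $\R$. By Fubini's theorem, $\mathcal Z$ is left invariant under every $\sn(tX)$ up to null sets. It is also left invariant under $J\in\oGam$. These elements generate $G_n$, so $\mathcal Z$ is null or conull. By Proposition \ref{prop:known}(iv), it is null.

It remains to show that $|\Theta_f|^2$ is a submersion almost everywhere. At almost every critical point of a smooth function the second derivatives vanish as well. Suppose that the first and second derivatives of $|\Theta_f|^2$ vanish at some $g\notin\mathcal Z$. Let $\mathcal L_j$ be the real span of the operators $w_j$ and $-\ii\,\partial/\partial w_j$, and let $\mathcal L=\bigoplus_j\mathcal L_j$. For $u,v\in\mathcal L$ put $u\circ v=\frac12(uv+vu)$. The operators $\ii\,u\circ v$ lie in the image of the derived Shale--Weil representation \cite[Chapter 4]{Fo}.

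Put $L(D)=\Theta_{Df}(g)/\Theta_f(g)$. Since the first derivatives vanish, the symmetric bilinear form $b(u,v)=L(u\circ v)$ is real. Since the second derivatives vanish,
\[
\operatorname{Re}L\bigl((u\circ v)(u'\circ v')\bigr)=b(u,v)\,b(u',v').
\]
For $u=w_j$ and $v=-\ii\,\partial/\partial w_j$ we have $u^2v^2=(u\circ v)^2+2\ii\,u\circ v-\frac34$. Hence $b(u,u)b(v,v)=b(u,v)^2-\frac34$, and $b$ has rank two on each $\mathcal L_j$. Choose $v\in\mathcal L_2$ with $b(v,v)\ne0$. For every $u\in\mathcal L_1$ we have $u^2v^2=(u\circ v)^2$, so $b(u,u)b(v,v)=b(u,v)^2$. Thus $b$ has rank at most one on $\mathcal L_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (iii)]
By Lemma \ref{lem:ac} and \eqref{eq:GMO}, $\Psi_f$ is continuous and positive. The monotone functions $\Psi_{f,M}$ therefore converge to it uniformly. This gives \eqref{eq:uniform} along any sequence with $R$ bounded. Theorem \ref{thm:LD}(i) and \eqref{eq:GMO} give it along any sequence with $R\to\infty$.

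Since $|S_f|\le cM^n$ for some constant $c$,
\[
\mathcal M_\beta(M)=\beta\int_0^{cM^{n/2}}R^{\beta-1}\Psi_{f,M}(R)\dd R.
\]
For $\beta=p_0$, the ranges $R\le L$ and $R\ge M^{n/2}/L$ contribute $O(\log L)$. Between them $R^{p_0}\Psi_{f,M}(R)$ is uniformly close to $C_{n,f}$ when $L$ is large. Hence $\mathcal M_{p_0}(M)\sim p_0C_{n,f}\cdot\frac n2\log M$.

For $\beta>p_0$ substitute $R=\tau M^{n/2}$. By Theorem \ref{thm:LD} and dominated convergence, $M^{-n(\beta/2-n-1)}\mathcal M_\beta(M)$ tends to the finite number
\begin{equation}\label{eq:D}
D_\beta=\beta\int_0^\infty\tau^{\beta-1}\Phi(\tau)\dd\tau=2^{-n}\sum_{X_0\in\cQ}\frac{\rho(X_0)}{q(X_0)^{\beta/2}}\int_{\Sym_n(\R)}|E_f(U)|^\beta\dd U.
\end{equation}
The set $\cQ$ is dense, since it contains $2S/q$ for all $S\in\Sym_n(\Z)$ and odd $q$. Also $E_f\not\equiv0$, since otherwise $\cN^0_M=0$ and the limit in Theorem \ref{thm:LD}(i) would vanish. So $D_\beta>0$.
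\end{proof}

For Remark \ref{rem:range}, let $\rho$ vanish at the finitely many $X_0\in\cQ$ with $q(X_0)\le4\|f\|_1^2/\tau^2$. Then $\Phi$ vanishes near $\tau$, whereas $\Psi_f(\tau M^{n/2})\asymp M^{-n(n+1)}$.

\section{Tail expansion for generic \texorpdfstring{$X$}{X}}\label{sec:tail}

We now allow any $n\ge1$ and any $f\in\Si(\R^n)$, with $\Psi_f(R)=\mu_\Theta\{|\Theta_f|>R\}$. Define
\[
Z_f(s)=\int_{\cX_n}|\Theta_f|^s\dd\mu_\Theta\qquad(0<\operatorname{Re}s<2(n+1)).
\]
For $f\in\Si(\R^0)=\C$ put $Z_f(s)=|f|^s$.

\begin{theorem}\label{thm:tail}
The expansion \eqref{eq:expansion} holds uniformly for $f$ in bounded subsets of $\Si(\R^n)$. The function $Z_f$ continues meromorphically to $\operatorname{Re}s>0$, with no singularities other than possible simple poles at $s=2n+2,2n+4,\ldots,4n$. For $0\le k<n$,
\begin{equation}\label{eq:coeff}
C^{(k)}_{n,f}=\frac{2^k+1}{2^n+1}\,\frac{\mathcal P_{n-k}\mathcal V_k}{(n+k+1)\mathcal V_n}\int_{\mathrm U(n)}Z_{f_{Q,k}}\bigl(2(n+k+1)\bigr)\dd\omega_n(Q).
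\end{equation}
\end{theorem}

The function $Z_{f_{Q,k}}$ belongs to genus $k$, and $2(n+k+1)>4k$ is not one of its poles. For $k=0$, \eqref{eq:coeff} is the constant of \cite[Theorem 6.1]{GMO}.

For $0\le k<n$ let $\nu_{k,T}$ be the image of $\omega_n\times\mu_\Theta|_{\cX_k(T)}$ under $(Q,g')\mapsto|\Theta_{f_{Q,k}}(g')|$. Put
\[
\mathcal J_f(s,T)=\int_{\cX_n(T)}|\Theta_f|^s\dd\mu_\Theta,\qquad
\mathcal I_k(s,T)=\int\alpha^s\dd\nu_{k,T}(\alpha)=\int\mathcal J_{f_{Q,k}}(s,T)\dd\omega_n(Q).
\]
Let $R_T=cT^{n/2}$. By Proposition \ref{prop:known}(ii) we can choose $c\ge1$ so that $|\Theta_f|\le R_T$ on $\cX_n(T)$ and $\alpha T^{m/2}\le R_T$ on the support of $\nu_{k,T}$. Finally, set
\[
w_k=\frac{2^k+1}{2^n+1}\frac{\mathcal P_m\mathcal V_k}{\mathcal V_n},\qquad
H_{k,T}(t)=\sum_{j=0}^{m-1}\frac{b_{m,j}T^{mj}}{r_{k+j}}\min\{t,T^{-m/2}\}^{p_{k+j}}.
\]

\begin{lemma}\label{lem:master}
For $T\ge1$ and $R>0$,
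\begin{multline}\label{eq:master}
\Psi_f(R)=\mu_\Theta\{g\in\cX_n(T):|\Theta_f(g)|>R\}+\sum_{k=0}^{n-1}w_k\int H_{k,T}(\alpha/R)\dd\nu_{k,T}(\alpha)\\
+O\bigl(T^{-N}(R^{-p_0}+R^{-4n})\bigr).
\end{multline}
\end{lemma}

\begin{proof}
Partition the space according to $m=\rk W_T(\Z^{2n}g)$. The part $m=0$ gives the first term. For $m\ge1$, apply \eqref{eq:average} and Lemmas \ref{lem:HN} and \ref{lem:unfold}. The contribution is $\mathcal P_m\mathcal V_k/\mathcal V_n$ times the integral of
\[
\frac1{|\cE_n|}\sum_{\vv c\in\cE_n}\ind\{|\Theta_f(\vv c/2,g)|>R\}
\]
over the region \eqref{eq:piece2}, against the measure of Lemma \ref{lem:unfold}.

We replace $|\Theta_f(\vv c/2,g)|$ by $y^{1/2}\alpha$, as in Lemma \ref{lem:approx}, and let $\eta=O(T^{-N})$ bound the error term there. The indicator changes only if $(\alpha-\eta)_+\le Ry^{-1/2}<\alpha+\eta$. Since $\alpha$ does not depend on $y$, this set of $y$ has $y^{-r_k-1}\mathrm dy$-measure
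\[
\frac{(\alpha+\eta)^{p_k}-(\alpha-\eta)_+^{p_k}}{r_kR^{p_k}}\ll\eta\,T^{np_k}R^{-p_k}.
\]
This is acceptable, because $N$ is arbitrary and $p_0\le p_k\le4n$.

The new integrand is independent of $u$, and involves $A_0$ only through \eqref{eq:piece2}. By Lemma \ref{lem:poly}, integration over $A_0$ and $y$ gives
\[
\int_{(R/\alpha)^2}^\infty V_m(T^m/y)\,y^{-r_k-1}\dd y=H_{k,T}(\alpha/R).
\]
Only characteristics with $\vv a_1=\vv0$ contribute. For these, $\vv b_1$ is arbitrary and $(\vv a_2,\vv b_2)$ runs over $\cE_k$. We have $2^m|\cE_k|/|\cE_n|=(2^k+1)/(2^n+1)$, so \eqref{eq:average} in genus $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
\emph{The expansion.} For $R\ge R_T$ the first term of \eqref{eq:master} vanishes, and $\alpha/R\le T^{-m/2}$ in the others. Hence
\begin{equation}\label{eq:fixedT}
\Psi_f(R)=\sum_{\ell=0}^{n-1}c_\ell(T)R^{-p_\ell}+O(T^{-N})\qquad(R\ge R_T),
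\end{equation}
where
\begin{equation}\label{eq:cl}
c_\ell(T)=\frac1{r_\ell}\sum_{k=0}^\ell w_k\,b_{n-k,\ell-k}\,T^{(n-k)(\ell-k)}\,\mathcal I_k(p_\ell,T).
\end{equation}
Let $T\le T'\le2T$, and compare \eqref{eq:fixedT} for $T$ and $T'$ at the points $R=jR_{2T}$, $1\le j\le n$. The matrix $(j^{-p_\ell})$ is invertible, being of Vandermonde type. So $c_\ell(T')-c_\ell(T)\ll R_{2T}^{4n}T^{-N}$ for every $N$. Summing over dyadic ranges, we find a limit $C^{(\ell)}_{n,f}$ with
\begin{equation}\label{eq:conv}
c_\ell(T)=C^{(\ell)}_{n,f}+O(T^{-N}).
\end{equation}
Choosing $T$ with $R_T=R$ in \eqref{eq:fixedT} proves \eqref{eq:expansion} for $R\ge c$. For $1\le R\le c$ it is trivial.

\emph{The continuation.} Let $\Delta(R)$ be the remainder in \eqref{eq:expansion}. Then
\begin{equation}\label{eq:Z}
Z_f(s)=s\int_0^{R_T}R^{s-1}\Psi_f(R)\dd R-\sum_{\ell=0}^{n-1}\frac{s\,C^{(\ell)}_{n,f}R_T^{s-p_\ell}}{s-p_\ell}+s\int_{R_T}^\infty R^{s-1}\Delta(R)\dd R.
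\end{equation}
Both integrals are holomorphic in $\operatorname{Re}s>0$, and the second is $O(T^{-N})$ for fixed $s$.

\emph{The coefficients.} We claim that for real $s>4n$,
\begin{equation}\label{eq:finitepart}
\mathcal J_f(s,T)=Z_f(s)+\sum_\kappa a_\kappa(f)\,T^\kappa+O(T^{-N}).
\end{equation}
Here $\kappa$ runs over a finite set of \emph{positive} numbers depending only on $n$ and $s$. The coefficients are measurable in $f$, and all bounds are uniform on bounded sets. The claim is trivial for $n=0$, and we argue by induction on $n$.

Splitting the integral at $R=\alpha T^{m/2}\le R_T$ gives
\begin{multline*}
s\int_0^{R_T}R^{s-1}H_{k,T}(\alpha/R)\dd R\\
=\sum_{j=0}^{m-1}\frac{b_{m,j}T^{mj}\alpha^{p_{k+j}}}{r_{k+j}}\,\frac{sR_T^{s-p_{k+j}}}{s-p_{k+j}}-\alpha^sT^{m(s/2-r_k)}\sum_{j=0}^{m-1}\frac{2b_{m,j}}{s-p_{k+j}}.
\end{multline*}
Now insert \eqref{eq:master} in the first integral of \eqref{eq:Z}. The error term is integrable at $0$ because $s>4n$. By \eqref{eq:cl} and \eqref{eq:conv}, the terms containing $R_T$ cancel up to $O(T^{-N})$. What remains is
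\[
\mathcal J_f(s,T)=Z_f(s)+\sum_{k=0}^{n-1}w_k\Bigl(\sum_{j=0}^{m-1}\frac{2b_{m,j}}{s-p_{k+j}}\Bigr)T^{m(s/2-r_k)}\mathcal I_k(s,T)+O(T^{-N}).
\]
The exponents $m(s/2-r_k)$ are positive. Apply the induction hypothesis to the bounded family $\{f_{Q,k}\}$ and integrate over $Q$. This proves \eqref{eq:finitepart}.

Finally, apply \eqref{eq:finitepart} in genus $k\le\ell$, with $s=p_\ell>4k$, to each term of \eqref{eq:cl}. The terms with $k<\ell$ give only positive powers of $T$. The term $k=\ell$ gives positive powers and the constant $(w_\ell/r_\ell)\int Z_{f_{Q,\ell}}(p_\ell)\dd\omega_n(Q)$. Since $c_\ell(T)$ converges, the positive powers cancel, and \eqref{eq:coeff} follows.
\end{proof}

The next lemma completes the proof of Theorem \ref{thm:main}(ii). A regularised moment can be negative, so a direct positivity argument is not available. We polarise, and then use the classical fact that theta series with harmonic coefficients are cusp forms (cf.\ \cite{Fr}).

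\begin{lemma}
For $0\le\ell<n$, the set of $f$ with $C^{(\ell)}_{n,f}\ne0$ is open and dense in $\Si(\R^n)$.
\end{lemma}

\begin{proof}
Put $r=r_\ell$. By \eqref{eq:conv}, which is uniform on bounded sets, $C^{(\ell)}_{n,f}$ is continuous in $f$. On each real affine line it is a limit of polynomials of degree at most $2r$, and hence a polynomial. So it suffices to show that it is not identically zero. For $\ell=0$ the Gaussian shows this. Let $\ell\ge1$, and suppose that $C^{(\ell)}_{n,f}=0$ for all $f$.

Regard elements $F$ of the algebraic tensor power $\Si(\R^n)^{\otimes r}$ as functions of a matrix $\vv x\in\R^{r\times n}$ with rows $\vv x_1,\ldots,\vv x_r$. Let $\vartheta^k_F(Q,g')$ be the linear extension of
\[
f_1\otimes\cdots\otimes f_r\longmapsto\prod_{i=1}^r\Theta_{(f_i)_{Q,k}}(g').
\]
Define positive semidefinite Hermitian forms by
\[
B_{k,T}(F,F')=\int_{\mathrm U(n)}\int_{\cX_k(T)}\vartheta^k_F\,\overline{\vartheta^k_{F'}}\dd\mu_\Theta\dd\omega_n.
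\]
Then $\mathcal I_k(2r,T)=B_{k,T}(f^{\otimes r},f^{\otimes r})$. Let $B_T$ be the linear combination of $B_{0,T},\ldots,B_{\ell,T}$ with the coefficients in \eqref{eq:cl}. By assumption, $B_T(f^{\otimes r},f^{\otimes r})\to0$ for every $f$. Substituting $f=t_1f_1+t_2f_2$ and extracting the coefficient of $t_1^r\bar t_2^{\,r}$ gives $B_T(f_1^{\otimes r},f_2^{\otimes r})\to0$. The powers $f^{\otimes r}$ span the symmetric tensors. So $B_T(F,F)\to0$ for every $F$ that is invariant under permutations of the rows.

Since $r>2\ell$, we may form the complex $\ell\times n$ matrix $\vv z(\vv x)$ with rows $\vv x_j+\ii\vv x_{\ell+j}$, $1\le j\le\ell$. Let $\delta(\vv x)$ be the determinant of its last $\ell$ columns. Put
\[
F_0(\vv x)=\delta(\vv x)^4\,\ee^{-\pi\operatorname{tr}(\vv x\tp\vv x)},
\]
and let $F$ be the average of $F_0$ over all row permutations. Permuting the rows does not change $\vartheta^k$, so $\vartheta^k_F=\vartheta^k_{F_0}$.

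The left action of $\mathrm O(r)$ on $\vv x$ commutes with $\sR(g)^{\otimes r}$, as one checks for $\sn(X)$ and $J$. The subgroup $\mathrm U(\ell)\subset\mathrm O(r)$ acting by $\vv z\mapsto v\vv z$ multiplies $F_0$ by $(\det v)^4$. The same is therefore true of $\sR(\sk(Q))^{\otimes r}F_0$. If $k<\ell$ and the first $n-k$ columns of $\vv x$ vanish, then $\vv z(\vv x)$ has rank less than $\ell$. So $\vv x$ is fixed by some $v$ with $(\det v)^4\ne1$, and $\sR(\sk(Q))^{\otimes r}F_0$ vanishes at $\vv x$. Thus $\vartheta^k_F=0$ for $k<\ell$, and
\[
B_T(F,F)=\frac{w_\ell}{r_\ell}B_{\ell,T}(F,F).
\]

On the other hand, identifying $\vv x\in\Z^{r\times\ell}$ with $(0,\vv x)\in\Z^{r\times n}$,
\[
\vartheta^\ell_F(I,\sn(X))=\sum_{\vv x\in\Z^{r\times\ell}}\delta(\vv x)^4\,e\bigl(\tfrac12\operatorname{tr}(\tp\vv x\vv x(X+\ii I))\bigr).
\]
If $\tp\vv x\vv x=I$, every column of $\vv x$ is a signed coordinate vector. Then $\delta(\vv x)$ is zero or a fourth root of unity, and it equals $1$ when the columns are the first $\ell$ coordinate vectors. So the Fourier coefficient of $e(\frac12\operatorname{tr}X)$ is positive, and $\vartheta^\ell_F\not\equiv0$. By continuity, the nondecreasing function $T\mapsto B_{\ell,T}(F,F)$ is eventually positive. This contradicts $B_T(F,F)\to0$.
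\end{proof}

\begin{proof}[Proof of Remark \ref{rem:gauss}]
For the Gaussian, $f_Q=f$ up to a phase. The error in Lemma \ref{lem:approx} is then $O(\ee^{-cT^2})$. The same bound, with a smaller $c$, replaces $O(T^{-N})$ in \eqref{eq:fixedT} and \eqref{eq:conv}. Since $T\asymp R^{2/n}$, the first assertion follows.

Let $h(x)=\ee^{-\pi x^2}$, and let $\theta_2,\theta_3,\theta_4$ be Jacobi's theta constants with nome $\ee^{\pi\ii z}$. In genus one, $|\Theta_h|=(\operatorname{Im}z)^{1/4}|\theta_3(z)|$, and $\oGam$ has the fundamental domain $\{|\operatorname{Re}z|<1,\ |z|>1\}$ of area $\pi$. The classical function $w=\log(\theta_2^4/\theta_4^4)$ maps this domain conformally onto $\{\operatorname{Re}w<0,\ |\operatorname{Im}w|<\pi\}$. It satisfies $w'=\pi\ii\theta_3^4$, and $w=\pi\ii z+\log16+o(1)$ at infinity. The set $\cX_1(T)$ is given by $\operatorname{Im}z\le T^2$, with shrinking neighbourhoods of $\pm1$ removed. Computing the area of its image gives
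\[
\mathcal J_h(8,T)=\pi^{-3}\cdot2\pi(\pi T^2-\log16)+o(1).
\]
By \eqref{eq:finitepart}, $Z_h(8)=-8\pi^{-2}\log2$. For $n=2$, \eqref{eq:coeff} gives $C^{(0)}_{2,f}=2/(15\xi(4))$ and $C^{(1)}_{2,f}=3Z_h(8)/(20\xi(4))$. Since $\xi(4)=\pi^2/90$, this is \eqref{eq:gauss}.
\end{proof}

\section{Tail expansion for diagonal \texorpdfstring{$X$}{X}}\label{sec:diag}

Embed $G_1^n$ in $G_n$, with the $j$th factor acting on the $j$th pair of coordinates. By \cite[Section 7]{GMO}, $\Psi^\Diag_f(R)$ is the average over $\vv c\in\cE_1^n$ of the $\mu_1^{\otimes n}$-measure of $\{|\Theta_f(\vv c/2,g)|>R\}$ in a fundamental domain for $\Gamma_1^n$.

\begin{proof}[Proof of Theorem \ref{thm:diag}]
Apply Lemmas \ref{lem:HN} and \ref{lem:unfold} in each factor. Either $\sigma(\Z^2g_j)\ge1/T$, or we may take $g_j=\sn(x_j)\sa(y_j)\sk(Q_j)$ with $y_j>T$. In the second case $y_j$ has density proportional to $y_j^{-3}$. Let $S$ be the set of indices of the second kind, and let $m=|S|$. If $m=0$, then $|\Theta_f|\ll T^{n/2}$.

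If $m\ge1$, permute the coordinates so that $S$ comes first. By \eqref{eq:ext}, conditions \eqref{eq:piece2} hold with $A=\operatorname{diag}(y_j)_{j\in S}$ and $g'=(g_j)_{j\notin S}$. Lemma \ref{lem:approx} gives
\[
|\Theta_f(\vv c/2,g)|=\Bigl(\prod_{j\in S}y_j\Bigr)^{1/2}\bigl(\alpha+O(T^{-N})\bigr),
\]
where $\alpha\ll T^{(n-m)/2}$ does not depend on the $y_j$. For $0<\alpha\le RT^{-m/2}$, the substitution $y_j^2=T^2\ee^{t_j}$ shows (cf.\ \cite[Lemma 7.2]{GMO}) that
\[
\int_{\substack{y_j>T\\ \alpha^2\prod y_j>R^2}}\prod_{j\in S}\frac{2\dd y_j}{y_j^3}=\frac{\alpha^4}{R^4}\sum_{i=0}^{m-1}\frac{(4\log R-4\log\alpha-2m\log T)^i}{i!}.
\]
The functions $\alpha^4(\log\alpha)^i$ are continuously differentiable on $[0,\infty)$. So changing $\alpha$ by $O(T^{-N})$ changes the right side by $O(T^{-N+O(1)})$. Integrate over the remaining variables, and sum over $S$ and $\vv c$. We obtain a polynomial $\Pi_T$ of degree at most $n-1$ such that
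\[
\Psi^\Diag_f(R)=R^{-4}\Pi_T(\log R)+O(T^{-N})\qquad(R\ge R_T=cT^{n/2}),
\]
for a sufficiently large constant $c$.

For $T\le T'\le2T$, compare the two formulae at $R=\ee^jR_{2T}$, $1\le j\le n$. Lagrange interpolation shows that the coefficients of $\Pi_{T'}-\Pi_T$ are $O(T^{-N})$ for every $N$. Hence $\Pi_T$ converges to a polynomial $\Pi_{n,f}$, with errors $O(T^{-N})$ in the coefficients. Taking $R_T=R$ proves the expansion. The coefficient of $t^{n-1}$ is $C^\Diag_{n,f}$ by \cite[Theorem 1.2]{GMO}.
\end{proof}

\end{document}
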